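\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\pa{\partial}
\def\bx{{\mathbf x}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}

\title[Ill-posedness for all lower order terms]{Hyperbolic operators with triple characteristics which are ill posed beyond Gevrey 2 for all lower order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every hyperbolic symbol with analytic coefficients is the principal symbol of an operator whose Cauchy problem is well posed in the Gevrey classes $G^s$, $s<2$. We show that in general no choice of lower order terms raises this index. We give a third order hyperbolic symbol $p$ with polynomial coefficients such that, for every $2<s\le\infty$ and every operator with principal symbol $p$ and coefficients in $G^s$, the Cauchy problem is not locally solvable in $G^s$ at points arbitrarily close to the origin. For $s\le 2$ a suitable choice is solvable. The proof combines resonances of the cubic oscillator with weighted estimates for a localized operator.
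\end{abstract}
\maketitle

\section{Introduction}

Let
\[
P=D_t^m+\sum_{j<m,\ j+|\alpha|\le m}c_{j\alpha}(t,x)D_t^jD_x^\alpha,\qquad D=-i\pa,
\]
be a differential operator defined near the origin of $\R^{1+n}$, with principal symbol $p(t,x,\tau,\xi)$. The symbol $p$ is called \emph{hyperbolic} if its roots in $\tau$ are real for all real $\xi$. For $1<s<\infty$ let $G^s$ be the Gevrey class of functions satisfying $|\pa^\alpha f|\le C^{|\alpha|+1}\alpha!^s$ on compact sets. We put $G^\infty=C^\infty$ and write $G^s_0$ for the functions in $G^s$ with compact support. For a point $q$ with time coordinate $t_0$, let $\Omega_r$ be the part $t\ge t_0$ of the closed ball with center $q$ and radius $r$.

\begin{defn}
The Cauchy problem for $P$ is solvable in $G^s$ at $q$ if for all $\phi_0,\dots,\phi_{m-1}\in G_0^s(\R^n)$ there exist $r>0$ and $u\in C^m(\Omega_r)$ such that
\[
Pu=0\ \text{ in }\Omega_r,\qquad D_t^ju=\phi_j\ \text{ on }\Omega_r\cap\{t=t_0\},\quad 0\le j<m.
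\]
\end{defn}

The radius may depend on the data and uniqueness is not required, so this is weaker than well-posedness. When $p$ has multiple roots, solvability depends on the lower order terms. If they are arbitrary, Bronshtein's theorem \cite{Br} gives well-posedness for $s<m/(m-1)$, and in general one cannot do better (see \cite{N2}). The theory of Levi conditions, for instance \cite{IP}, \cite{H}, \cite{N1}, asks which lower order terms give more. We are interested in what the best choice can achieve.

\begin{defn}
For a hyperbolic symbol $p$ with analytic coefficients, $s_*(p)$ is the supremum of those $s$ for which there is an operator, with principal symbol $p$ and coefficients in $G^s$, whose Cauchy problem is solvable in $G^s$ at every point near the origin.
\end{defn}

For example, $s_*(p)=\infty$ if $p$ is strictly hyperbolic or has constant coefficients. Whatever the multiplicities of the roots, the standard and Weyl quantizations of $p$ are well posed for $1<s<2$ (see \cite{N3}). Hence
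\begin{equation}\label{eq:lower}
s_*(p)\ge 2 .
\end{equation}

Two kinds of results are known in the opposite direction. The first concerns a particular choice of lower order terms. Bernardi and Nishitani \cite{BN2} proved that for a suitable $b_0$ the hyperbolic operator
\begin{equation}\label{eq:BN}
D_t^3-(D_x^2+x^2D_y^2)D_t-b_0x^3D_y^3
\end{equation}
is well posed in $G^2$ and not solvable for $s>2$. The optimality of the index $2$ for quantizations of $p$ is also the subject of \cite{N3}. This does not bound $s_*(p)$, since other lower order terms might behave better.

The second kind concerns
\[
-D_t^2+2xD_tD_y+D_x^2+x^3D_y^2,
\]
which is well posed for $s<5$ and not solvable for $s>5$ \cite{BN1}. For $s>6$ it remains non-solvable after adding any first order terms with constant coefficients \cite[Chapter 6]{N1}; for related models see \cite{BN3}. For this symbol $s_*(p)\ge5$. To our knowledge it has remained open whether \eqref{eq:lower} can be improved for all $p$.

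In this paper we show that it cannot. We work in $\R^4$ with variables $\bx=(t,x,y,z)$ and dual variables $(\tau,\xi,\eta,\zeta)$, and we take
\begin{equation}\label{eq:p}
p=(\tau+z\eta)(\tau^2-\xi^2-x^2\eta^2)-x^2\eta^2(\tau+x\eta)
=\det\begin{pmatrix}\tau+x\eta&\xi&0\\ \xi&\tau-x\eta&x\eta\\ 0&x\eta&\tau+z\eta\end{pmatrix}.
\end{equation}
The matrix is real symmetric, so $p$ is hyperbolic. Our main result, Theorem \ref{thm:main}, says the following. \emph{If $2<s\le\infty$ and $P$ is any operator with principal symbol \eqref{eq:p} and complex coefficients in $G^s$, then every neighborhood of the origin contains a point at which the Cauchy problem for $P$ is not solvable in $G^s$.} For $s\le2$ we exhibit a solvable operator, so that $s_*(p)=2$.

For $z=0$ the symbol \eqref{eq:p} is that of \eqref{eq:BN} with $b_0=2^{-3/2}$, up to a dilation of $y$. The link between such operators and the cubic oscillator is taken from \cite{BN1}, \cite{BN2}. The variable $z$ is new, and it serves two purposes. First, it makes the triple characteristics $x=z=\tau=\xi=0$ limits of double ones. At these, a Gevrey version of the Ivrii--Petkov--H\"ormander condition \cite{IP}, \cite{H} forces the largest lower order terms to vanish on the triple characteristics. Second, on the scale $z=c\,\eta^{-1/2}$ it provides a free parameter $c$. The remaining lower order terms enter the localized operator through four complex constants. Whatever their values, for a suitable large $|c|$ the localized operator has a non-real eigenvalue, which corresponds to growth like $\exp(\kappa_0\eta^{1/2}t)$ with $\kappa_0>0$.

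Since the coefficients are only in $G^s$, we do not construct asymptotic solutions. Instead we estimate a hypothetical solution with weights in the position and frequency variables, in the spirit of Mizohata's method \cite{M}.

The non-real eigenvalue is found in Section 2. In Section 3 we estimate the localized operators. Section 4 contains the passage to $P$ and the main theorem. The facts we need on the cubic oscillator are proved in the Appendix.

\section{Localized operators and their eigenvalues}

Every operator with principal symbol \eqref{eq:p} has the form
\begin{equation}\label{eq:P}
\begin{gathered}
P=P_0+\sum_{|\alpha|\le2}b_\alpha(\bx)D^\alpha,\\
P_0=(D_t+zD_y)(D_t^2-D_x^2-x^2D_y^2)-x^2D_y^2(D_t+xD_y).
\end{gathered}
\end{equation}
For $T\in\C$ and $c,N\in\R$ introduce the ordinary differential operator
\[
\Pi(T,c,N)=(T+cN)(T^2-D_X^2-N^2X^2)-N^2X^2(T+NX),\qquad X\in\R.
\]
With $X=\la^{1/2}x$, the operator $P_0$ acts on $\exp(i\la^{1/2}Tt+i\la Ny)\,w(X)$ as $\la^{3/2}\Pi(T,\la^{1/2}z,N)$. The lower order terms will contribute an operator of the form
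\begin{equation}\label{eq:ell}
\ell=a_0(T+c)+a_1T+a_2X+a_3D_X,\qquad a=(a_0,a_1,a_2,a_3)\in\C^4 .
\end{equation}
We put $M(T,c)=\Pi(T,c,1)+\ell$.

Let $\ep=(T+c)^{-1}$ and $w=e^{i\ep a_3X/2}f$. Then $M(T,c)w=0$ is equivalent to
\begin{equation}\label{eq:osc}
-f''+V_gf=Ef,\qquad V_g=g_3X^3+(1+g_2)X^2+g_1X,
\end{equation}
where
\begin{equation}\label{eq:gE}
g=(-\ep a_2,\ \ep T,\ \ep),\qquad E=T^2+a_0+\ep a_1T+\ep^2a_3^2/4 .
\end{equation}

We recall a theorem of Sibuya \cite[Theorem 6.1]{S}. If $V$ is a monic cubic polynomial, the equation $f''=Vf$ has a solution $\mathcal Y$, entire in $X$ and in the coefficients of $V$, such that
\[
\mathcal Y=\exp\big(-(\tfrac25+o(1))X^{5/2}\big),\qquad \mathcal Y'/\mathcal Y=-(1+o(1))X^{3/2}
\]
as $X\to\infty$ in closed subsectors of $|\arg X|<3\pi/5$. Now let $V$ have leading coefficient $\ep\ne0$ with $|\arg\ep|<\pi$. Rescaling the variable and the coefficients, we obtain two solutions
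\[
f_+(X)=\mathcal Y(\ep^{1/5}X),\qquad f_-(X)=\mathcal Y(-e^{-i\pi/5}\ep^{1/5}X)
\]
of $f''=Vf$, holomorphic in the coefficients of $V$. Call a function \emph{recessive} on a ray if it and its derivative are $O(\exp(-\delta|X|^{5/2}))$ there for some $\delta>0$. Then $f_+$ is recessive on $\R_+$. The solution $f_-$ is recessive on $\R_-$ if $\im\ep>0$, and on $e^{i\pi/9}\R_-$ if $|\arg\ep|$ is small. If $\ep>0$, then
\begin{equation}\label{eq:out}
f_-'(-r)/f_-(-r)=-i(1+o(1))\,\ep^{1/2}r^{3/2},\qquad r\to+\infty .
\end{equation}

The next lemma describes the resonances of the cubic oscillator. For $g_1=g_2=0$ these were studied in \cite{CGM}. The proof is in the Appendix.

\begin{lem}\label{lem:res}
Let $\nu$ be a positive odd integer. For small $\delta>0$ there is a holomorphic function $E_\nu$ on $\{g\in\C^3:\ |g|<\delta,\ g_3\neq0,\ |\arg g_3|<\delta\}$ with the following properties.
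\begin{itemize}
\item[(i)] The solutions $f_\pm$ associated with $V_g-E_\nu(g)$ are proportional.
\item[(ii)] With a real constant $d_\nu$,
\[
E_\nu(g)=\nu\Big(1+\frac{g_2}2-\frac{g_2^2}8\Big)-\frac{g_1^2}4-\frac34\nu g_1g_3+d_\nu g_3^2+O(|g|^3).
\]
\item[(iii)] $\im E_\nu(g)<0$ if $g$ is real.
\end{itemize}
\end{lem}

\begin{prop}\label{prop:eig}
For every $a\in\C^4$ there exist a real $c$ with $|c|\ge1$, a number $T$ with $\im T<0$ and $0\ne w\in\mathcal S(\R)$ such that $M(T,c)w=0$.
\end{prop}

\begin{proof}
Suppose that this is false for some $a$. The substitution $(T,c,X)\mapsto(-T,-c,-X)$ changes $M$ into $-M$. So $M(T,c)$ is injective on $\mathcal S$ whenever $|c|\ge1$ and $\im T\ne0$. By complex conjugation the same holds for $a^*=(\bar a_0,\bar a_1,\bar a_2,-\bar a_3)$.

Take an odd $\nu>|a_0|$, and let $T_0$ be the square root of $\nu-a_0$ with positive real part. For $T$ near $T_0$ and large $c>0$ put
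\[
F_c(T)=E_\nu(g)-E,
\]
with $g$ and $E$ given by \eqref{eq:gE}. By Lemma \ref{lem:res} (ii) we have $F_c=F_c^0+O(c^{-3})$, where
\[
F_c^0(T)=\nu\Big(1+\frac{\ep T}2-\frac{\ep^2T^2}8\Big)+d_\nu\ep^2-T^2-a_0-\ep a_1T-\frac{\ep^2}4\big(a_2^2+a_3^2-3\nu a_2\big).
\]
Both functions tend to $T_0^2-T^2$ as $c\to\infty$. Hence they have simple zeros $T_c$ and $T_c^0$ tending to $T_0$, and $T_c-T_c^0=O(c^{-3})$.

If $\im T_c<0$, then $\im\ep>0$. By Lemma \ref{lem:res} (i), equation \eqref{eq:osc} then has a nonzero solution which is recessive on both real half-lines. This gives a nonzero $w\in\mathcal S$ with $M(T_c,c)w=0$, contrary to our assumption. Therefore
\begin{equation}\label{eq:sign}
\im T_c\ge0 .
\end{equation}
The same holds for $a^*$, and passing to $a^*$ conjugates $T_c^0$. It follows that $\im T^0_c=O(c^{-3})$, so $F_c^0(T)=O(c^{-3})$ at the real point $T=\re T_c^0$. Taking imaginary parts there, we get
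\[
\im a_0+\ep T\im a_1+\frac{\ep^2}4\im\big(a_2^2+a_3^2-3\nu a_2\big)=O(\ep^3).
\]
Since $T\to\re T_0>0$, the three imaginary parts vanish. Using two values of $\nu$, we conclude that $a_0,a_1,a_2$ and $a_3^2$ are real.

Now $T_0>0$, and $g$ and $E$ are real for real $T$. By Lemma \ref{lem:res} (iii), $\im F_c(T)<0$ for real $T$ near $T_0$. Moreover $\re F_c'<0$ on a fixed disc about $T_0$ when $c$ is large, because $F_c'\to-2T$. Together with \eqref{eq:sign} this yields
\[
0=\im F_c(T_c)=\im F_c(\re T_c)+\int_0^{\im T_c}\re F_c'(\re T_c+ir)\,dr<0,
\]
a contradiction.
\end{proof}

\begin{lem}\label{lem:count}
Fix $a\in\C^4$ and $c\in\R$. The set of $T$ with $\im T<0$ for which $M(T,c)w=0$ has a nonzero solution $w\in H^2(\R)$ is countable.
\end{lem}

\begin{proof}
For $\im T<0$ we have $\im\ep>0$. The solutions $f_\pm$ of \eqref{eq:osc}, \eqref{eq:gE} are recessive on $\R_\pm$, and their Wronskian is holomorphic in $T$. If $w\in H^2$ is a solution, then $f$ and $f'$ grow at most exponentially, so the Wronskians of $f$ with $f_+$ and $f_-$ vanish. Thus for $w\neq0$ the solutions $f_\pm$ are proportional. It remains to find one $T$ for which they are not, that is, for which $M(T,c)$ is injective on $\mathcal S$. For $T=-iR$ with $R\ge1$, $w\in\mathcal S$ and $A=D_X^2+2X^2$ we have
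\[
\im (M(T,c)w,w)\ge (R^3-CR)\|w\|^2+(R-C)(Aw,w),
\]
with $C$ independent of $R$. So any large $R$ will do.
\end{proof}

\section{Symmetrizer and estimates for the localized operators}

In this section $T=r-i\kappa$, where $r$ is real and $\kappa>0$ is fixed. We use the norms
\[
\|w\|_j=\sum_{|\alpha|\le j}\|X^{\alpha_1}T^{\alpha_2}D_X^{\alpha_3}w\|,\qquad j=1,2,
\]
where $\|\cdot\|$ is the norm of $L^2(\R)$. Integration by parts gives $\|w\|_1^2\le C\|w\|_2\|w\|$. Our goal is the estimate
\begin{equation}\label{eq:model}
\|w\|_2+|c|\,\|w\|_1\le C\,\|(\Pi(T,c,N)+\ell)w\|
\end{equation}
in two regimes.

The first regime corresponds to the triple characteristics. Here we use Leray's multiplier $\pa_T\Pi$ \cite{L}, up to lower order terms. The quadratic form that results is given by the B\'ezout symmetrizer of a cubic and its derivative (see \cite{J}, and \cite{NP} for its use with triple characteristics).

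\begin{lem}\label{lem:triple}
Fix $c\in\R$ and $\ell$ of the form \eqref{eq:ell}. Assume that $M(T,c)w=0$ has no nonzero solution in $H^2(\R)$ when $\im T=-\kappa$. Then there are $C,\delta>0$ such that \eqref{eq:model} holds for all $r\in\R$, $|N-1|\le\delta$ and $w\in C_0^\infty(\R)$.
\end{lem}

\begin{proof}
Let $1/2\le N\le2$ and write $\Pi=T^3+cNT^2-TA-B$ with the symmetric operators
\[
A=D_X^2+2N^2X^2,\qquad B=N^3X^3+cN(D_X^2+N^2X^2).
\]
A direct computation gives
\begin{align*}
-\im\big(\Pi w,(3T^2-A)w\big)={}&\kappa\big[3|T|^4\|w\|^2+6r(Bw,w)+\|Aw\|^2\big]\\
&+\kappa(4\kappa^2-2cNr)(Aw,w)-\im(Bw,Aw).
\end{align*}
The commutator $[A,B]$ is a linear combination of $X^2D_X$, $XD_X$, $X$ and $1$. Hence the second line is $O(\|w\|_1\|w\|_2)$, and so is the contribution of $B-N^3X^3$ to the first line. Next,
\[
\|Aw\|^2=\|D_X^2w\|^2+4\|N^2X^2w\|^2+4N^2\big(\|XD_Xw\|^2-\|w\|^2\big).
\]
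Young's inequality gives $6|r||\rho|^3\le\frac32(\frac65)^3r^4+\frac{15}4\rho^4$, and therefore
\[
3r^4+6r\rho^3+4\rho^4\ge\tfrac14(r^4+\rho^4).
\]
We apply this with $\rho=NX$. We also use $\|TXw\|^2\le\|T^2w\|\|X^2w\|$ and $\|TD_Xw\|^2\le\|T^2w\|\|D_X^2w\|$. The result is
\[
\|w\|_2^2\le C\big(\|\Pi w\|+\|w\|_1\big)\|w\|_2 .
\]
Since $\|\ell w\|\le C\|w\|_1$ and $\|w\|_1^2\le C\|w\|_2\|w\|$, it follows that
\begin{equation}\label{eq:fred}
\|w\|_2\le C\big(\|(\Pi+\ell)w\|+\|w\|\big).
\end{equation}

Suppose that the lemma is false. By \eqref{eq:fred} there are $N_j\to1$, $T_j$ and $w_j$ with $\|w_j\|=1$ and $\|(\Pi+\ell)w_j\|\to0$, and $\|w_j\|_2$ is bounded. Along a subsequence, $T_j$ converges to some $T$ with $\im T=-\kappa$, and $w_j$ converges in $L^2$ to some $w\in H^2$. Then $\|w\|=1$ and $M(T,c)w=0$, which is excluded.
\end{proof}

The second regime corresponds to the double characteristics. Here $|c|$ is large and the estimate is uniform in $c$.

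\begin{lem}\label{lem:double}
Let $\ell=a_0c$ with $a_0\in\C$. Assume that $T^2+a_0\notin\{1,3,5,\dots\}$ when $\im T=-\kappa$. Then there are $C,\delta>0$ such that \eqref{eq:model} holds whenever
\[
|c|\ge1/\delta,\qquad |r|\le\delta|c|,\qquad |N-1|\le\delta,
\]
and $w\in C_0^\infty(\R)$ is supported in $|X|\le\delta|c|$.
\end{lem}

\begin{proof}
Put $\sigma=T+cN$, so that $|\sigma/c-1|\le C\delta$. We have $\Pi=-\sigma L$, where
\[
L=D_X^2+(1+\beta)N^2X^2-T^2,\qquad \beta=\frac{T+NX}{\sigma}=1+\frac{N(X-c)}{\sigma}.
\]
On the support of $w$ we have $|\beta|\le C\delta$ and $|\im\beta|\le C/|c|$, hence $|\im(\bar T\beta)|\le C\delta$. Consequently
\[
\im\big(\bar T(Lw,w)\big)\ge\kappa\big(\|D_Xw\|^2+\|Tw\|^2\big)+(\kappa-C\delta)N^2\|Xw\|^2 .
\]
For small $\delta$ this gives
\begin{equation}\label{eq:L}
\|w\|_1\le C\|Lw\|\le C'\big(|c|^{-1}\|(\Pi+\ell)w\|+\|w\|\big).
\end{equation}

We claim that $\|w\|\le C|c|^{-1}\|(\Pi+\ell)w\|$ if $\delta$ is small enough. Otherwise we find a sequence with $\delta_j\to0$, $\|w_j\|=1$ and $|c_j|^{-1}\|(\Pi+\ell)w_j\|\to0$. By \eqref{eq:L}, $\|w_j\|_1$ is bounded, so along a subsequence $T_j\to T$ and $w_j\to w$ in $L^2$. The limit satisfies $\|w\|=1$ and $(D_X^2+X^2)w=(T^2+a_0)w$, which contradicts the assumption.

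Thus $|c|(\|w\|_1+\|Lw\|)\le C\|(\Pi+\ell)w\|$. The terms of $\|w\|_2$ which contain a factor $T$ or $X$ are bounded by $C|c|\|w\|_1$. The term $D_X^2w$ is a combination of these and $Lw$.
\end{proof}

\section{Microlocal estimates and non-solvability}

Let $2<s\le\infty$, and let $P$ be given by \eqref{eq:P} with $b_\alpha\in G^s$. We write $b_{ty}$ for the coefficient of $D_tD_y$, and similarly for the other second order terms. Put
\[
b(\bx,k)=b_{yy}(\bx)+k\,b_{yz}(\bx)+k^2b_{zz}(\bx).
\]
Fix a point $q=(t_0,0,y_0,z_0)$ and $k\in\R$, and let $\la$ be a large parameter. We treat two cases together.

\medskip
(I) $z_0\ne0$. We put $c=z_0\la^{1/2}$, $a_0=b(q,k)/z_0$, $\ell=a_0c$ and
\[
M_\infty(T)=T^2-D_X^2-X^2+a_0 .
\]

(II) $z_0=0$, $k=0$, and $b_{yy},b_{yz},b_{zz}$ vanish for $x=z=0$ near $q$. We fix a real $c$ with $|c|\ge1$ and put
\begin{equation}\label{eq:ellII}
\ell=b_{ty}(q)T+b_{xy}(q)D_X+\pa_xb_{yy}(q)X+\pa_zb_{yy}(q)c,
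\end{equation}
which has the form \eqref{eq:ell}. Here $M_\infty(T)=c^{-1}M(T,c)$.

\begin{prop}\label{prop:nec}
Assume {\rm(I)} or {\rm(II)}. If the Cauchy problem for $P$ is solvable in $G^s$ at $q$, then $M_\infty(T_0)$ is injective on $\mathcal S(\R)$ for every $T_0$ with $\im T_0<0$.
\end{prop}

We prepare the proof by three lemmas, in which solvability at $q$ is assumed. Since $P_0$ is invariant under translations in $t$ and $y$, we take $t_0=y_0=0$. Let $\kappa_0=-\im T_0$. The hypothesis of Lemma \ref{lem:double} in case (I), and that of Lemma \ref{lem:triple} in case (II), excludes only countably many $\kappa$; in case (II) this is Lemma \ref{lem:count}. So we can fix $\kappa\in(0,\kappa_0)$ and $\delta_1>0$ such that, for large $\la$, the estimate \eqref{eq:model} holds with a constant independent of $\la$ when
\begin{equation}\label{eq:range}
\im T=-\kappa,\quad |\re T|\le\delta_1\la^{1/2},\quad |N-1|\le\delta_1,
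\end{equation}
and $w\in H^2(\R)$ is supported in $|X|<\delta_1\la^{1/2}$.

Put $\omega(r)=r^{1/s}$ if $s<\infty$ and $\omega(r)=\log(1+r)$ if $s=\infty$. This function is concave, increasing and subadditive. Since $s>2$, we can fix $\vartheta\in(2/s,1)$. With $\mu=\la^{\vartheta/2}$ we then have
\begin{equation}\label{eq:mu}
\omega(\la)=o(\mu),\qquad \mu=o(\la^{1/2}).
\end{equation}
All cut-off functions are taken from $\mathcal G=G_0^{1/\vartheta}$. The Fourier transform of such a function is $O(\exp(-c'|\Theta|^\vartheta))$ for some $c'>0$. Let $\mathcal A_\gamma$ be the algebra of functions $m$ on $\R^4$ with
\[
\int|\hat m(\Theta)|\,e^{\gamma\omega(|\Theta|)}d\Theta<\infty .
\]
It contains $\mathcal G(\R^4)$ for every $\gamma$.

In case (II) we write each of $b_{yy},b_{yz},b_{zz}$ near $q$ as $xb'+zb''$ with $b',b''\in G^s$. By the \emph{coefficients} we mean the $b_\alpha$ and these functions $b',b''$, all cut off outside a fixed neighborhood of $q$. They belong to $\mathcal A_\gamma$ for some $\gamma>0$, and for every $\gamma$ if $s=\infty$.

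For $w\in\mathcal G(\R)$ set
\[
U_\la=\exp\big(i\la(y+kz)+i\la^{1/2}T_0t\big)\,w(\la^{1/2}x).
\]

\begin{lem}\label{lem:sol}
Let $0<\delta<1$ and $w\in\mathcal G(\R)$. There are $\gamma,r>0$ such that the coefficients belong to $\mathcal A_\gamma$ and the following holds. For $\la\ge1$ there is a solution $u_\la\in C^3(\Omega_r)$ of $Pu_\la=0$ with the same Cauchy data as $U_\la$ on $\Omega_r\cap\{t=0\}$, and
\begin{equation}\label{eq:Lambda}
e^{-\Lambda}\big(1+\|u_\la\|_{C^3(\Omega_r)}\big)=O(\la^{-20}),\qquad \Lambda=\tfrac12\gamma\delta\,\omega(\la).
\end{equation}
\end{lem}

\begin{proof}
Let $\phi_j=\chi_0(y,z)D_t^jU_\la|_{t=0}$ for $j=0,1,2$, where $\chi_0\in\mathcal G(\R^2)$ equals $1$ near $(0,z_0)$. These functions are supported in a fixed ball. Put $|\phi|_h=\sum_j\|e^{h\omega(|\cdot|)}\hat\phi_j\|_{L^2}$. We have
\[
\omega(|(\xi,\eta,\zeta)|)\le(2+|k|)\,\omega(\la)+\omega(\xi^2/\la)+\omega(|(\eta-\la,\zeta-k\la)|).
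\]
Since $\omega(r^2)=o(r^\vartheta)$, this gives for every $h>0$
\begin{equation}\label{eq:data}
|\phi|_h\le C_h\,\la\, e^{(2+|k|)h\omega(\la)} .
\end{equation}

Let $\mathcal H$ be the space of triples supported in that ball with $|\phi|_h<\infty$, for one given $h>0$ if $s<\infty$ and for all $h$ if $s=\infty$. It is a Banach or Fr\'echet space contained in $(G_0^s)^3$. For each integer $j\geq1$ such that $P$ is defined on $\Omega_{1/j}$, the pairs $(\phi,u)\in\mathcal H\times C^3(\Omega_{1/j})$ which solve the Cauchy problem form a closed subspace. By assumption the projections of these subspaces cover $\mathcal H$. One of them is therefore of the second category, and by the open mapping theorem the corresponding projection is onto and open. Hence there are $r$ and $C$ such that every $\phi\in\mathcal H$ admits a solution with $\|u\|_{C^3(\Omega_r)}\le C|\phi|_h$. For $s=\infty$ this holds with some $h$. We decrease $r$ so that $\chi_0=1$ on $\Omega_r$.

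If $s<\infty$, we first fix $\gamma$ and then take $h$ with $(2+|k|)h<\gamma\delta/2$. If $s=\infty$, we take $\gamma$ large after $h$ has been found. In both cases \eqref{eq:data} gives \eqref{eq:Lambda}.
\end{proof}

Let $\theta=(\tau,\eta,\zeta)$ and $\theta_\la=(0,\la,k\la)$. We introduce the Fourier multiplier
\[
W=e^{-\psi(D_t,D_y,D_z)},\qquad \psi(\theta)=\Lambda\min\Big\{1,\Big(\frac{2|\theta-\theta_\la|}{\delta\la}-1\Big)_+\Big\}.
\]
Its symbol is at most $1$. It equals $1$ for $|\theta-\theta_\la|\le\delta\la/2$ and $e^{-\Lambda}$ for $|\theta-\theta_\la|\ge\delta\la$. From now on $\|\cdot\|$ is the norm of $L^2(\R^4)$, except for functions of $X$ alone. For a function $m$ on $\R^d$ we write $[m]=(2\pi)^{-d}\|\hat m\|_{L^1}$. This norm is invariant under translations and dilations. We put $Z=\la^{1/2}z$.

\begin{lem}\label{lem:mult}
Let $m\in\mathcal A_\gamma$ and $g\in\mathcal G(\R)$. As $\la\to\infty$, uniformly in $f\in L^2$,
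\[
\|Wmf\|\le([m]+o(1))\|Wf\|,\qquad \|Wg(Z-c)f\|\le([g]+o(1))\|Wf\|.
\]
The second estimate also holds for $g(\la^{1/2}t)$.
\end{lem}

\begin{proof}
We have
\[
|\psi(\theta+\theta')-\psi(\theta)|\le\psi^*(\theta'):=\gamma\,\omega(\la)\min\{1,|\theta'|/\la\}.
\]
Hence $\|We^{i\bx\cdot\Theta}f\|\le e^{\psi^*(\theta')}\|Wf\|$, where $\theta'$ is the $(\tau,\eta,\zeta)$ part of $\Theta$. By concavity $\psi^*(\theta')\le\gamma\omega(|\theta'|)$, and $\psi^*(\theta')\to0$ for fixed $\theta'$. Furthermore, by \eqref{eq:mu},
\[
\psi^*(\la^{1/2}\theta')\le\gamma\,\omega(\la)\la^{-\vartheta/2}|\theta'|^\vartheta=o(1)|\theta'|^\vartheta .
\]
The assertions follow from the Fourier inversion formula for $m$ and $g$ and dominated convergence.
\end{proof}

Take $\chi\in\mathcal G(\R^4)$ supported in the unit ball and equal to $1$ on the ball of radius $1/2$, and put $\chi_\rho=\chi((\bx-q)/\rho)$. Fix $0<\rho<\min(r,\delta)$ so small that the coefficients have not been modified on the support of $\chi_\rho$. Let $\tilde u=u_\la$ for $t\ge0$ and $\tilde u=U_\la$ for $t<0$. Near $q$ this function is $C^2$ and piecewise $C^3$, and $P\tilde u=\mathbf 1_{t<0}PU_\la$. We define
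\[
\Phi=\kappa\la^{1/2}t+\mu\big(x^2+y^2+(Z-c)^2\big),\qquad v=e^{-\Phi}\chi_\rho\tilde u\in H^3(\R^4).
\]
Since $0<\kappa<\kappa_0$, on the support of $\chi_\rho$ we have for $|\alpha|\le3$ and large $\la$
\[
|e^{-\Phi}\pa^\alpha\tilde u|+|\pa^\alpha v|\le C\la^5\big(1+\|u_\la\|_{C^3}\big)e^{-\mu d},\qquad d=|t|+x^2+y^2+(Z-c)^2 .
\]
Also $X=\la^{1/2}x$, $Z$ and $c$ are $O(\la^{1/2})$ there. Together with \eqref{eq:mu} and \eqref{eq:Lambda} this gives a rule that we use repeatedly:

\smallskip
$(*)$ \emph{An expression below with at most three derivatives of $v$, or of $\tilde u$ weighted by $e^{-\Phi}$, has norm $O(\la^{-10})$ once it is multiplied by $e^{-\Lambda}$ or restricted to a set where $d$ is bounded below by a positive constant.}
\smallskip

From now on $T$, $N$, $K$ denote the operators
\[
T=\la^{-1/2}D_t-i\kappa,\qquad N=\la^{-1}D_y,\qquad K=\la^{-1}D_z .
\]
Let $\mathcal F$ be the family consisting of the functions $X^{\alpha_1}T^{\alpha_2}D_X^{\alpha_3}v$ with $|\alpha|\le2$, and of $c$ times those with $|\alpha|\le1$. Put
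\[
\mathcal E=\sum_{f\in\mathcal F}\|Wf\|,\qquad \tilde P=\la^{-3/2}e^{-\Phi}Pe^{\Phi}.
\]

\begin{lem}\label{lem:main}
There are $\delta>0$ and $C$, both independent of $w$, such that for large $\la$
\[
\mathcal E\le C\|\tilde Pv\|+O(\la^{-10}).
\]
\end{lem}

\begin{proof}
Let $\delta<\delta_1$ and $M=\Pi(T,c,N)+\ell$. This operator commutes with $W$. Take the Fourier transform in $(t,y,z)$. For $|\theta-\theta_\la|\le\delta\la$ we are in the range \eqref{eq:range}, and $v$ is supported in $|X|\le\rho\la^{1/2}$, so \eqref{eq:model} applies. For the other $\theta$ we use $(*)$. This gives
\begin{equation}\label{eq:frozen}
\mathcal E\le C_1\|WMv\|+O(\la^{-10}),
\end{equation}
with $C_1$ independent of $\delta$ and $w$.

Call a term \emph{small} if it contains at most three derivatives of $v$ and has the form
\begin{equation}\label{eq:small}
\beta_\la\,m(\bx)\,(Z-c)^i(N-1)^j(K-k)^lf,\qquad f\in\mathcal F .
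\end{equation}
Here the numbers $\beta_\la$ are bounded, $m$ is a polynomial in $\bx$ and in the coefficients which does not depend on $\la$, and
\[
\beta_\la\to0,\quad\text{or}\quad m(q)=0,\quad\text{or}\quad i+j+l>0 .
\]

We first estimate such a term. By $(*)$,
\[
\|W(N-1)^j(K-k)^lf\|\le\delta^{j+l}\|Wf\|+O(\la^{-10}).
\]
Again by $(*)$, for $i>0$ we may replace $(Z-c)^i$ by $g(Z-c)$, where $g(r)=r^i\chi_1(r/\delta)$ and $\chi_1\in\mathcal G(\R)$ equals $1$ near $0$. Then $[g]=C\delta^i$. On the support of $v$ we have $m=m(q)+\chi_{2\delta}(m-m(q))$. The last function belongs to $\mathcal A_\gamma$, and a dilation shows that $[\chi_{2\delta}(m-m(q))]\le C\delta$. By Lemma \ref{lem:mult}, every small term $R$ therefore satisfies
\begin{equation}\label{eq:R}
\|WR\|\le(C\delta+o(1))\,\mathcal E+O(\la^{-10}),
\end{equation}
with $C$ independent of $\delta$, $\gamma$ and $w$.

Next we show that $(\tilde P-M)v$ is a finite sum of small terms. Put $\ep_\la=\mu\la^{-1/2}$, which tends to $0$. Conjugation by $e^{\Phi}$ turns $\la^{-1/2}D_t$, $D_X$, $N$, $K$ into
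\[
T,\quad \tilde D=D_X-2i\ep_\la x,\quad \tilde N=N-2i\ep_\la\la^{-1/2}y,\quad \tilde K=K-2i\ep_\la(Z-c).
\]
The contribution of $P_0$ to $\tilde P$ is thus $\Pi(T,Z,\tilde N)$ with $\tilde D$ in place of $D_X$. We reduce it to $\Pi(T,c,N)$ in three steps.

Replacing $\tilde D$ by $D_X$ produces the error $-(T+Z\tilde N)(\tilde D^2-D_X^2)v$. The operator $\tilde D^2-D_X^2$ is of first order and carries a factor $\ep_\la$. Writing $Z=c+(Z-c)$, we get small terms.

Replacing $\tilde N$ by $N$ produces terms with a factor $\ep_\la\la^{-1/2}$. Apart from the powers of $N$, the monomials of $\Pi(T,Z,N)$ which contain $N$ are $ZT^2$, $ZD_X^2$, $ZX^2$, $TX^2$ and $X^3$. The factor $\la^{-1/2}$ turns them into $zT^2$, $zD_X^2$, $zX^2$, $xTX$ and $xX^2$. So these terms are small.

Replacing $Z$ by $c$ produces $(Z-c)N(T^2-D_X^2-N^2X^2)v$, which is again a sum of small terms.

A lower order term $b_\alpha D^\alpha$ with $\alpha=(i_1,i_2,j,l)$ contributes
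\[
\la^{e}\,b_\alpha T^{i_1}\tilde D^{i_2}\tilde N^j\tilde K^lv,\qquad e=\tfrac12(i_1+i_2-3)+j+l .
\]
If $e<0$, this is a sum of small terms. There are two other possibilities.

If $i_1+i_2=1$ and $j+l=1$, then $e=0$. In case (I) we write $Tv=c^{-1}(cTv)$, and likewise for $\tilde Dv$. Since $c^{-1}\to0$, the terms are small. In case (II) they add up to $(b_{ty}(q)T+b_{xy}(q)D_X)v$ modulo small terms.

If $j+l=2$, then $e=1/2$. In case (I) we have $\la^{1/2}=c/z_0$, and these terms add up to $a_0cv$ modulo small terms. In case (II) we have
\[
\la^{1/2}b_\alpha=b'X+b''c+b''(Z-c)
\]
and $k=0$. So they add up to $(\pa_xb_{yy}(q)X+\pa_zb_{yy}(q)c)v$ modulo small terms.

In both cases we have recovered $\ell v$. By \eqref{eq:frozen}, \eqref{eq:R} and $\|W\|\le1$,
\[
\mathcal E\le C_1\|\tilde Pv\|+(C_2\delta+o(1))\,\mathcal E+O(\la^{-10}),
\]
with $C_2$ independent of $\delta$ and $w$. It remains to fix $\delta$ with $C_2\delta<1/2$.
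\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nec}]
Fix $\delta$ as in Lemma \ref{lem:main} and let $w\in\mathcal G(\R)$. We use the coordinates
\[
t'=\la^{1/2}t,\quad X,\quad y'=\mu^{1/2}y,\quad z'=\mu^{1/2}(Z-c).
\]
Then $d\bx=J\,dt'dXdy'dz'$ with $J=\la^{-3/2}\mu^{-1}\ge\la^{-2}$. We have
\[
\tilde Pv=\la^{-3/2}e^{-\Phi}[P,\chi_\rho]\tilde u+\mathbf 1_{t<0}\,\la^{-3/2}e^{-\Phi}\chi_\rho PU_\la .
\]
The first term is $O(\la^{-10})$ by $(*)$. In the new coordinates the modulus of the second term, divided by $|c|$, converges pointwise to
\[
\mathbf 1_{t'<0}\,e^{(\kappa_0-\kappa)t'-y'^2-z'^2}\,|M_\infty(T_0)w(X)| .
\]
It is bounded by $C(1+|z'|)e^{(\kappa_0-\kappa)t'-y'^2-z'^2}$ and vanishes unless $t'<0$ and $X\in\operatorname{supp}w$. By dominated convergence and Lemma \ref{lem:main},
\begin{equation}\label{eq:upper}
\|Wv\|\le|c|^{-1}\mathcal E\le J^{1/2}\big(C_3\|M_\infty(T_0)w\|+o(1)\big),
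\end{equation}
with $C_3$ independent of $w$.

Now fix $0\ne g\in\mathcal G(\R)$ supported in $t'<0$, and put $v_1=g(t')v$. This function involves only $U_\la$, and one reads off that
\[
\|v_1\|=J^{1/2}\big(C_4\|w\|+o(1)\big),\qquad \big\|\big((D_t,D_y,D_z)-\theta_\la\big)v_1\big\|=O\big((\mu\la)^{1/2}J^{1/2}\big),
\]
with $C_4>0$ independent of $w$. The symbol of $W$ equals $1$ for $|\theta-\theta_\la|\le\delta\la/2$, and $(\mu\la)^{1/2}=o(\la)$. Hence $\|Wv_1\|\ge J^{1/2}(C_4\|w\|-o(1))$. On the other hand, $\|Wv_1\|\le([g]+o(1))\|Wv\|$ by Lemma \ref{lem:mult}. Comparing with \eqref{eq:upper} and letting $\la\to\infty$, we obtain
\[
C_4\|w\|\le[g]\,C_3\|M_\infty(T_0)w\|,\qquad w\in\mathcal G(\R).
\]
Since $\mathcal G(\R)$ is dense in $\mathcal S(\R)$, the proposition follows.
\end{proof}

\begin{thm}\label{thm:main}
Let $2<s\le\infty$. Let $P$ be a third order differential operator with principal symbol \eqref{eq:p} and with coefficients of class $G^s$ near the origin of $\R^4$. Then every neighborhood of the origin contains a point at which the Cauchy problem for $P$ is not solvable in $G^s$.
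\end{thm}

\begin{proof}
Suppose that the problem is solvable at every point of an open neighborhood of the origin. Let $q_0=(t_0,0,y_0,0)$ lie in this neighborhood, and suppose that $b(q_0,k)\ne0$ for some real $k$. For $q=(t_0,0,y_0,z_0)$ with $z_0\neq0$ small and of a suitable sign, the number $a_0=b(q,k)/z_0$ satisfies $1-a_0\notin[0,\infty)$. Then $T_0^2=1-a_0$ has a root with $\im T_0<0$, and
\[
(T_0^2-D_X^2-X^2+a_0)\,e^{-X^2/2}=0 .
\]
This contradicts Proposition \ref{prop:nec} in case (I). Hence $b(q_0,k)=0$ for all $k$. In other words, $b_{yy},b_{yz},b_{zz}$ vanish for $x=z=0$ near the origin.

We are thus in case (II) at $q=0$. Apply Proposition \ref{prop:eig} to the operator $\ell$ in \eqref{eq:ellII}. It gives a real $c$ with $|c|\ge1$ and a number $T_0$ with $\im T_0<0$ for which $M(T_0,c)$ is not injective on $\mathcal S$. This contradicts Proposition \ref{prop:nec}.
\end{proof}

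The restriction $s>2$ cannot be relaxed. For $s<2$ the next statement follows from the theorem quoted before \eqref{eq:lower}, and for the operator \eqref{eq:BN} its analogue is in \cite{BN2}. We give a direct proof which includes $s=2$.

\begin{prop}\label{prop:sharp}
If $1<s\le2$, the Cauchy problem for $P_0$ is solvable in $G^s$ at every point.
\end{prop}

\begin{proof}
Take the Fourier transform in $y$ and put
\[
L_1=D_t+x\eta,\qquad L_2=D_t-x\eta,\qquad L_3=D_t+z\eta,\qquad n=(1+\eta^2)^{1/4}.
\]
Then $P_0=L_1L_2L_3-D_x^2L_3-x^2\eta^2L_1$. Consider the system
\begin{gather*}
L_3u=u_2,\qquad L_1u_1+D_xu_2=0,\qquad D_xu_1+L_2u_2+x\eta u_3=nu_4,\\
x\eta u_2+L_3u_3=0,\qquad L_1u_4=i\eta n^{-1}u_1 .
\end{gather*}
At $t=t_0$ we prescribe
\begin{gather*}
u=\hat\phi_0,\qquad u_1=0,\qquad u_2=\hat\phi_1+z\eta\hat\phi_0,\qquad u_3=-x\eta\hat\phi_0,\\
nu_4=\hat\phi_2+z\eta\hat\phi_1-x\eta u_2+x\eta u_3 .
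\end{gather*}
These values give $D_t^ju=\hat\phi_j$ at $t=t_0$ for $j=0,1,2$. Since $L_3(u_3+x\eta u)=0$, we have $u_3=-x\eta u$ for all $t$. Applying $L_1$ to the third equation and using $[L_1,D_x]=i\eta$, we get $P_0u=0$.

The system is symmetric hyperbolic in $(t,x)$, with parameters $z$ and $\eta$. It has a smooth solution, which for bounded $t$ is supported in a fixed compact set of $(x,z)$. The terms containing $x\eta$ and $z\eta$ form a Hermitian matrix, and the other terms of order zero are $O(n)$. So the $L^2$ norm in $(x,z)$ grows at most like $e^{Cn(t-t_0)}$. Differentiating the system, we see that each derivative costs at most a fixed power of $n$. For data in $G_0^s\subset G_0^2$ all derivatives of the initial values are $O(e^{-hn})$ with one $h>0$. The inverse Fourier transform of $u$ is therefore a smooth solution for $0\le t-t_0<h/C$.
\end{proof}

\begin{cor}
The symbol \eqref{eq:p} satisfies $s_*(p)=2$. Consequently $2$ is the minimum of $s_*$ over all hyperbolic symbols with analytic coefficients.
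\end{cor}

\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix}

We prove Lemma \ref{lem:res}. Put $\sigma=e^{i\pi/9}$, and let $\Gamma$ be the contour formed by $\sigma\R_-$ and $\R_+$. Let $|E-\nu|\le1$, let $g$ be as in the lemma, and let $f_\pm$ be associated with $V_g-E$. The functions $y_+(r)=f_+(r)$ and $y_-(r)=f_-(-\sigma r)$ tend to $0$ as $r\to+\infty$. They satisfy $y_\pm''=Q_\pm y_\pm$, where $Q_+=V_g(r)-E$ and
\[
Q_-=\sigma^{-4}g_3r^3+\sigma^4(1+g_2)r^2-\sigma^3g_1r-\sigma^2E .
\]
Since $\re\sigma^{\pm4}>0$, for small $\delta$ there is $R$, independent of $g$ and $E$, such that $\re Q_\pm\ge1$ for $r\ge R$. This remains true for $g=0$. Thus $|y|^2$ is convex on $[R,\infty)$ for every solution $y$ of either equation. In particular a bounded solution has non-increasing modulus there, and it is determined by its value at $R$.

We may therefore normalize $f_\pm$ by $y_\pm(R)=1$. The normalized solutions are holomorphic in $(g,E)$ and satisfy $|y_\pm|\le1$ on $[R,\infty)$. By the differential equation, $y_\pm'(R)$ is bounded.

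Let $g\to0$ and $E\to E_0$. Every limit of $f_\pm$ along a subsequence solves $f''=(X^2-E_0)f$, is normalized, and is bounded on the corresponding ray. It is therefore the normalized parabolic cylinder function which decays for $|\arg(\pm X)|<\pi/4$. It follows that the Wronskian of $f_+$ and $f_-$ converges, uniformly for $|E-\nu|\le1$, to that of the harmonic oscillator. In this disc the latter vanishes only at $E=\nu$, and the zero is simple. By Rouch\'e's theorem, for small $\delta$ the Wronskian has exactly one zero $E_\nu(g)$ in the disc. This zero is holomorphic in $g$ and tends to $\nu$ as $g\to0$. This proves (i). For $E=E_\nu(g)$ the function $f=f_+$ is uniformly bounded on $\Gamma$. As $g\to0$ it converges locally uniformly to a nonzero multiple of the real Hermite function $h_0$ with eigenvalue $\nu$.

To prove (ii), note that $D_X^2+X^2-\nu$ is invertible on the finite linear combinations of the other Hermite functions. So the Rayleigh--Schr\"odinger procedure gives a quadratic polynomial $E^0(g)$ with real coefficients and a function $h=h_0+\sum_{1\le|\alpha|\le2}g^\alpha h_\alpha$ such that
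\begin{equation}\label{eq:RS}
(D_X^2+V_g-E^0(g))\,h=\sum_{3\le|\alpha|\le4}g^\alpha k_\alpha .
\end{equation}
Here all $h_\alpha$ and $k_\alpha$ are polynomials times $e^{-X^2/2}$, so they decay rapidly on $\Gamma$. Multiply \eqref{eq:RS} by $f$ and integrate by parts along $\Gamma$. We obtain
\[
\big(E_\nu(g)-E^0(g)\big)\int_\Gamma fh\,dX=O(|g|^3).
\]
The integral tends to a nonzero multiple of $\int_\Gamma h_0^2\,dX=\int_\R h_0^2\,dX>0$. Hence $E_\nu=E^0+O(|g|^3)$.

It remains to identify $E^0$ up to its real $g_3^2$ term. For $g_3=0$ and real $g_1,g_2$ the exact eigenvalue is
\[
\nu(1+g_2)^{1/2}-\frac{g_1^2}{4(1+g_2)} .
\]
The coefficient of $g_3$ is the mean value of $X^3$ in the corresponding eigenstate. This state is centered at $-g_1/(2+2g_2)$ and has variance $\nu/2+O(g_2)$. So the mean value is $-\frac34\nu g_1+O(|g|^2)$, and (ii) follows.

Finally, let $g$ be real. Then $(\im f'\bar f)'=-\im E_\nu\,|f|^2$ on $\R$. Since $f$ is recessive on $\R_+$,
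\[
\im(f'\bar f)(-r)=\im E_\nu(g)\int_{-r}^\infty|f|^2\,dX .
\]
As $f$ is a multiple of $f_-$, the left-hand side is negative for large $r$ by \eqref{eq:out}. This proves (iii). \qed

\begin{thebibliography}{99}

\bibitem{BN1} E. Bernardi and T. Nishitani, \emph{On the Cauchy problem for non-effectively hyperbolic operators, the Gevrey 5 well-posedness}, J. Anal. Math. \textbf{105} (2008), 197--240.

\bibitem{BN2} E. Bernardi and T. Nishitani, \emph{Counterexamples to $C^\infty$ well posedness for some hyperbolic operators with triple characteristics}, Proc. Japan Acad. Ser. A \textbf{91} (2015); arXiv:1405.3052.

\bibitem{BN3} E. Bernardi and T. Nishitani, \emph{Notes on tangent bicharacteristics and ill-posedness of the Cauchy problem}, arXiv:2506.08481.

\bibitem{Br} M. D. Bronshtein, \emph{The Cauchy problem for hyperbolic operators with characteristics of variable multiplicity}, Trudy Moskov. Mat. Obshch. \textbf{41} (1980), 83--99.

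\bibitem{CGM} E. Caliceti, S. Graffi and M. Maioli, \emph{Perturbation theory of odd anharmonic oscillators}, Comm. Math. Phys. \textbf{75} (1980), 51--66.

\bibitem{H} L. H\"ormander, \emph{The Cauchy problem for differential equations with double characteristics}, J. Anal. Math. \textbf{32} (1977), 118--196.

\bibitem{IP} V. Ja. Ivrii and V. M. Petkov, \emph{Necessary conditions for the Cauchy problem for non-strictly hyperbolic equations to be well posed}, Uspehi Mat. Nauk \textbf{29} (1974), no. 5, 3--70.

\bibitem{J} E. Jannelli, \emph{On the symmetrization of the principal symbol of hyperbolic equations}, Comm. Partial Differential Equations \textbf{14} (1989), 1617--1634.

\bibitem{L} J. Leray, \emph{Hyperbolic Differential Equations}, Institute for Advanced Study, Princeton, 1953.

\bibitem{M} S. Mizohata, \emph{Some remarks on the Cauchy problem}, J. Math. Kyoto Univ. \textbf{1} (1961), 109--127.

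\bibitem{N1} T. Nishitani, \emph{Cauchy Problem for Differential Operators with Double Characteristics}, Lecture Notes in Math. \textbf{2202}, Springer, 2017.

\bibitem{N2} T. Nishitani, \emph{On the Gevrey strong hyperbolicity}, arXiv:1511.08537.

\bibitem{N3} T. Nishitani, \emph{A question on the Cauchy problem in the Gevrey classes for weakly hyperbolic equations}, arXiv:2210.02605.

\bibitem{NP} T. Nishitani and V. Petkov, \emph{Cauchy problem for effectively hyperbolic operators with triple characteristics}, arXiv:1706.05965.

\bibitem{S} Y. Sibuya, \emph{Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient}, North-Holland, Amsterdam, 1975.

\end{thebibliography}

\end{document}
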